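\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\cg}{c^{\rm glob}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Strong laws for cliques and clustering]{Strong laws for cliques and clustering in preferential attachment graphs with edge insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the preferential attachment graph in which step $t$ creates a vertex with probability $f(t)$ and otherwise joins two old vertices. We find the almost sure asymptotics of the clique number, constant included, whenever it diverges and the expected number of vertices satisfies a doubling condition. This condition holds for every monotone $f$ and every regularly varying $f$. For $f\equiv p\in(0,1)$ the clique number is asymptotic to an explicit multiple of $(t^{1-p}/\log t)^{1/(2-p)}$, which answers a question of De Ambroggio and De Ambroggio. For regularly varying $f$ of index in $(-1,0]$ with limit less than one, we also obtain almost sure equivalents for the numbers of triangles and cherries and for the global clustering coefficient. For vanishing $f$, Alves, Ribeiro and Sanchis had determined these quantities up to factors $t^{o(1)}$.
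\end{abstract}
\maketitle

\section{Introduction}

The clique number and the global clustering coefficient are two standard measures of cohesion in a network. The first is the size of the largest group of mutually adjacent vertices. The second is the proportion of paths of length two that close into a triangle.

In the model of A.-L. Barab\'asi and R. Albert \cite{BA} every edge arrives together with one of its endpoints, and cliques stay bounded. The picture changes when old vertices may also be joined, as in the model of C. Cooper and A. Frieze \cite{CF}. C. Alves, R. Ribeiro and R. Sanchis \cite{ARS17,ARS21,ARS24} showed that cliques of polynomial size then appear, and they computed the exponents of both statistics. Here we determine the statistics themselves, up to a factor $1+o(1)$.

\subsection{The model}
The model comes from \cite{ARSf}. Fix $f:\N\to[0,1]$, with the convention $f(1)=1$, and independent variables $Z_t\sim{\rm Ber}(f(t))$. The multigraph $G_1$ is one vertex with a loop. To \emph{draw} a vertex is to choose it with probability proportional to its degree. We obtain $G_{t+1}$ from $G_t$ as follows.
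\begin{itemize}
\item {\bf Vertex-step.} If $Z_{t+1}=1$, draw a vertex of $G_t$ and attach a new vertex to it.
\item {\bf Edge-step.} If $Z_{t+1}=0$, make two independent draws from $G_t$ and join the results by an edge. Loops and multiple edges are allowed.
\end{itemize}
We name each vertex by its time of birth. Let $D_t(v)$ be the degree of $v$ in $G_t$, with $D_t(v)=0$ if $Z_v=0$ or $t<v$. The degrees add up to $2t$. We write $|G_t|$ for the number of vertices.

After erasing loops and multiplicities, let $\omega_t$ be the clique number, $\Delta_t$ the number of triangles and $\Lambda_t$ the number of cherries (paths of length two). The global clustering coefficient is $\cg_t:=3\Delta_t/\Lambda_t$.

Our results are stated in terms of the following deterministic functions:
\begin{gather*}
F(t):=\sum_{s\le t}f(s),\qquad \theta_s:=\frac{2-f(s+1)}{2s},\qquad \phi(t):=\prod_{s<t}(1+\theta_s),\qquad A(t):=\frac{\phi(t)^2}{2t},\\
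H(x):=\sum_{s:\,\phi(s)\le x}f(s),\qquad N(x):=1+\sum_{s\ge2}f(s)e^{-\phi(s)/x}.
\end{gather*}
Here $F(t)=\E|G_t|$, and $\phi$ is the normalization of the degrees used in \cite{ARS24}. The limits $W_v:=\lim_t D_t(v)/\phi(t)$ exist almost surely, and we call them \emph{weights}. We write $a_t\sim b_t$ if $a_t/b_t\to1$.

\subsection{Main results: statements and discussion}

\subsubsection{Cliques}
Suppose that $f$ decreases to zero and is regularly varying with index $-\gamma$, where $\gamma\in[0,1)$. It is proved in \cite{ARS24} that $\omega_t=t^{(1-\gamma)/2+o(1)}$ almost surely.

For $f\equiv p\in(0,1)$, an upper bound $t^{(1-p)/(2-p)}(\log t)^{O(1)}$ holds with high probability \cite{ARS21}. Recently C. De Ambroggio and U. De Ambroggio \cite{DD} obtained, with high probability, the lower bound $(t^{1-p}/\log t)^{1/(2-p)}/h(t)$ for every $h\to\infty$. They asked whether $\omega_t$ has order $t^{(1-p)/(2-p)}(\log t)^b$ for some $b=b(p)$.

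Our first theorem covers both settings and needs neither monotonicity nor regular variation. Consider the conditions
\begin{equation}\label{eq:div}
\sum_s f(s)=\infty\quad\text{and}\quad\sum_s\frac{1-f(s)}{s}=\infty,
\end{equation}
\begin{equation}\label{eq:doub}
\sup_t F(2t)/F(t)<\infty .
\end{equation}
Under \eqref{eq:div}, the function $x^2\log N(x)$ increases continuously from $0$ to $\infty$. We define $x_t$ and $k_t$ by
\[
x_t^2\log N(x_t)=A(t),\qquad k_t:=N(x_t).
\]

\begin{theorem}[Strong law for the clique number]\label{thm:clique}
Let $f$ be arbitrary.
\begin{enumerate}[(a)]
\item If \eqref{eq:div} holds, then $\omega_t\to\infty$ almost surely. Otherwise $\sup_t\omega_t<\infty$ almost surely.
\item If \eqref{eq:div} and \eqref{eq:doub} hold, then
\[
\lim_{t\to\infty}\frac{\omega_t}{k_t}=1\quad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

Condition \eqref{eq:doub} holds as soon as $f(s)\le Cf(\lceil s/2\rceil)$ for large $s$. In particular it holds if $f$ is eventually monotone, or regularly varying, or bounded away from zero. Under regular variation the answer becomes explicit.

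\begin{corollary}[Clique number under regular variation]\label{cor:rv}
Assume \eqref{eq:div}. Let $f$ be regularly varying with index $-\gamma$, $\gamma\in[0,1]$, and let $f(t)\to p\in[0,1]$. Put
\begin{equation}\label{eq:alpha}
\alpha:=\frac{2(1-\gamma)}{2-p}.
\end{equation}
Then, almost surely,
\begin{equation}\label{eq:rvclique}
\omega_t\sim\Gamma(1+\alpha)\,H\left(\sqrt{A(t)/\log H(\sqrt{A(t)})}\right).
\end{equation}
In particular, almost surely,
\[
\omega_t\sim
\begin{cases}
p\,\Gamma\Big(\dfrac{4-p}{2-p}\Big)\Big(\dfrac{2-p}{2(1-p)}\cdot\dfrac{t^{1-p}}{\log t}\Big)^{1/(2-p)}&\text{if } f\equiv p\in(0,1),\\[3mm]
H\big(\phi(t)/\sqrt{t\log t}\big)&\text{if }\gamma=p=0,\\[2mm]
\Gamma(2-\gamma)\,F\Big(\sqrt{\dfrac{t}{(1-\gamma)\log t}}\Big)&\text{if }\gamma\in(0,1),\\[3mm]
F\Big(\sqrt{t/\log F(\sqrt t)}\Big)&\text{if }\gamma=1.
\end{cases}
\]
\end{corollary}

The first case answers the question of \cite{DD}, with $b=-1/(2-p)$. Two examples lie at opposite ends of the range. If $f(t)\sim c/t$, then $\omega_t\sim\frac c2\log t$. If $f(t)=1-c/\log t$ for large $t$, then $\omega_t\sim(\log t)^c/(c\log\log t)^{1+c}$.

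The doubling condition cannot be dropped from Theorem \ref{thm:clique}(b).

\begin{proposition}[Failure without doubling]\label{prop:counter}
There are a function $f$ satisfying \eqref{eq:div} and times $t_j\to\infty$ such that $\omega_{t_j}/k_{t_j}\to\infty$ in probability.
\end{proposition}

\subsubsection{Clustering coefficient}
Under the hypotheses recalled above, \cite{ARS24} gives $\cg_t=t^{-(1-\gamma)/2+o(1)}$. The exponent for constant $f$ was found in \cite{ARS21}. We treat both cases under the assumption
\begin{equation}\label{eq:RV}
f\text{ is regularly varying with index }-\gamma,\quad\gamma\in[0,1),\quad f(t)\to p\in[0,1).
\end{equation}
Then the number $\alpha$ in \eqref{eq:alpha} lies in $(0,2)$. We do not treat clustering in the boundary cases $\gamma=1$ and $p=1$.

The number of neighbours of a fixed vertex $v$ will turn out to be $(Y_v+o(1))B(t)$, where $B$ and $Y_v$ depend on the regime.
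\begin{enumerate}[(I)]
\item If $\sum_sf(s)/s<\infty$, which includes all $\gamma>0$, put $P_v:=\lim_tD_t(v)/(2t)$ and
\[
B(t):=F(t),\qquad Y_v:=\int_0^1\frac{P_v}{P_v+(1-P_v)u}\,\alpha u^{\alpha-1}\,du .
\]
\item If $p=0$ and $\sum_sf(s)/s=\infty$, put $Y_v:=W_v$ and
\[
B(t):=B_0(t):=\sum_{s\le t}f(s)\min\{1,A(t)/\phi(s)\}.
\]
\item If $p>0$, put $Y_v:=W_v$ and $B(t):=\phi(t)$.
\end{enumerate}

\begin{theorem}[Strong law for the clustering coefficient]\label{thm:clust}
Assume \eqref{eq:RV}. Almost surely, $\Sigma:=\sum_vY_v^2$ is positive and finite, and
\[
\cg_t\sim\frac{4\,\Gamma(1-\alpha/2)^3\,\Gamma(1+\alpha)^3}{\Sigma}\cdot\frac{H(\sqrt{A(t)})^3}{B(t)^2}.
\]
In regime {\rm(I)} the last fraction is asymptotic to $F(\sqrt{t/2})^3/F(t)^2$.
\end{theorem}

The inverse relation of \cite{ARS24} says that $\omega_t\cg_t=t^{o(1)}$. We can now identify the correction. For power functions the product tends to zero.

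\begin{corollary}[Exact inverse relation]\label{cor:inv}
If $f(t)\sim ct^{-\gamma}$ with $c>0$ and $\gamma\in(0,1)$, then $(\log t)^{(1-\gamma)/2}\,\omega_t\,\cg_t$ converges almost surely to a positive finite limit.
\end{corollary}

\subsection{Main technical ideas}
We build the process from independent exponential clocks, one for each pair of vertices, using the random time change representation of Markov chains \cite[Chapter 6]{EK}. An edge-step has joined $u$ and $v$ by time $t$ exactly when their clock is below a certain threshold, and this threshold is close to $W_uW_vA(t)$. So $G_t$ resembles a rank-one random graph. The difficulty is that the weights depend on the clocks. We get around it by using only properties of the clocks that hold for all sets of vertices simultaneously.

For cliques we then separate heavy from light vertices. This idea is due to S. Janson, T. {\L}uczak and I. Norros \cite{JLN}, who found the clique number of a rank-one graph with independent power-law weights. The degree scale $\sqrt{t\log t}$ also underlies the lower bound in \cite{DD}.

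The weights are controlled by rising factorial martingales, as in the work of T. M\'ori \cite{M}, and by Freedman's inequality, which was applied to this model in \cite{ARS21}. After rescaling they behave like independent exponential variables. For the variant in which the two ends of an edge are drawn one after the other, B. Bloem-Reddy and P. Orbanz \cite{BO} give an exact description by beta variables.

Triangles are counted by the usual argument for quasi-random graphs \cite{CGW}. The resulting integral is of the kind met in the erased configuration model \cite{HHLS}. Cherries are dominated by the oldest vertices. We count their distinct neighbours with an approximate martingale built from a generating function of the degrees of their non-neighbours.

Throughout, $\F_s:=\sigma(G_1,\dots,G_s)$. The letters $c,C$ denote positive constants and $K$ an almost surely finite random constant. They may depend on $f$ and on fixed parameters such as $\e$, but not on times or vertices.

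\section{Vertex weights and edge clocks}\label{s:tools}

In this section $f$ is arbitrary unless stated otherwise.

\subsection{Deterministic estimates}
Since $1/(2s)\le\theta_s\le1/s$,
\begin{equation}\label{eq:phi}
\sqrt{t/s}\le\phi(t)/\phi(s)\le t/s\qquad(s\le t).
\end{equation}
Put $a_s:=(1-f(s+1))\phi(s)^2/(2s^2)\le1/2$. A direct computation gives
\begin{equation}\label{eq:A}
A(s+1)-A(s)=\frac{1-f(s+1)+s\theta_s^2}{s+1}\,A(s)=a_s+O\big(A(s)/s^2\big).
\end{equation}
Hence $A$ increases and $\sum_{s<t}a_s\le2A(t)$. Moreover $A\to\infty$ if and only if the second series in \eqref{eq:div} diverges, and in that case $\sum_{s<t}a_s\sim A(t)$.

Assume \eqref{eq:doub}. As $\phi(4s)\ge2\phi(s)$, we have $H(2x)\le CH(x)$ for $x\ge1$. The identity
\begin{equation}\label{eq:NH}
N(x)=1-e^{-1/x}+\int_0^\infty H(xy)e^{-y}\,dy
\end{equation}
then shows that $N$ and $H$ are comparable. Also $xN'(x)\le N(2x)\le CN(x)$, because $ye^{-y}\le e^{-y/2}$. So there is an integer $\kappa\ge1$ such that, for $x,R\ge1$,
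\begin{equation}\label{eq:Nreg}
H(x)/e\le N(x)\le CH(x),\qquad N(Rx)\le R^\kappa N(x).
\end{equation}

\subsection{The weights}
For $s\ge v$, the increment $D_{s+1}(v)-D_s(v)$ lies in $\{0,1,2\}$ and has conditional mean $\theta_sD_s(v)$. Thus $M_s(v):=D_s(v)/\phi(s)$, $s\ge v$, is a nonnegative martingale. Its limit is $W_v$, and
\begin{equation}\label{eq:var}
{\rm Var}(M_{s+1}(v)\mid\F_s)\le\frac{2\theta_sD_s(v)}{\phi(s+1)^2}\le2M_s(v)\Big(\frac1{\phi(s)}-\frac1{\phi(s+1)}\Big).
\end{equation}
Put $X_v:=\phi(v)W_v$, and write $x^{(m)}:=x(x+1)\cdots(x+m-1)$.

\begin{lemma}[Mixed moments]\label{lem:mom}
Let $v_1<\dots<v_l\le t$, let $m_1,\dots,m_l\ge1$ be integers, and put $m=\sum m_i$. With implied constants depending only on $m$,
\begin{align*}
\E\prod_iD_t(v_i)^{(m_i)}&=(1+O(1/v_1))\prod_if(v_i)\,m_i!\,\Big(\frac{\phi(t)}{\phi(v_i)}\Big)^{m_i},\\
\E\prod_iX_{v_i}^{m_i}&=(1+O(1/v_1))\prod_if(v_i)\,m_i!\,.
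\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi_s:=\prod_{v_i\le s}D_s(v_i)^{(m_i)}$ and $n:=\sum_{v_i\le s}m_i$. If $\Pi_s=0$ then $\Pi_{s+1}=0$. Otherwise, a vertex $v_i$ of degree $D$ is drawn with probability $D/(2s)$, and this multiplies $\Pi_s$ by $1+m_i/D$. So the mean factor due to one draw is $1+n/(2s)$. Drawing $v_i$ twice gives the factor $(1+m_i/D)(1+m_i/(D+1))$, which lies between $1+2m_i/D$ and $(1+m_i/D)^2$. Hence the mean factor in an edge-step lies between $1+n/s$ and $(1+n/(2s))^2$.

If $s+1$ is none of the $v_i$, it follows that
\begin{equation}\label{eq:onestep}
\E[\Pi_{s+1}\mid\F_s]=(1+n\theta_s+O(s^{-2}))\,\Pi_s=(1+O(s^{-2}))(1+\theta_s)^n\,\Pi_s .
\end{equation}
If $s+1=v_i$, then $\E[\Pi_{s+1}\mid\F_s]=f(v_i)\,m_i!\,(1+n/(2s))\,\Pi_s$. Multiplying these factors gives the first formula. (When $v_1=1$, the initial degree $2$ only affects the error term.) In particular $M_s(v)$ converges in every $L^q$, and the second formula follows on letting $t\to\infty$.
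\end{proof}

\begin{lemma}[Law of large numbers for the weights]\label{lem:lln}
Assume $F\to\infty$. Almost surely, for all integers $m\ge1$ and all $y\ge0$,
\[
|G_n|\sim F(n),\qquad\sum_{v\le n}X_v^m\sim m!\,F(n),\qquad\#\{v\le n:X_v>y\}\sim e^{-y}F(n).
\]
If \eqref{eq:doub} also holds, then $\mathcal N(x):=\#\{v:W_v>1/x\}\sim N(x)$ almost surely as $x\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mom}, the sum $\sum_{v\le n}X_v^m$ has mean $(1+o(1))m!F(n)$ and variance at most
\[
CF(n)+C\sum_{u<v\le n}\frac{f(u)f(v)}u\le CF(n)(1+\log F(n)).
\]
Here we used $u\ge F(u)$. Chebyshev's inequality and Borel--Cantelli give the second assertion along $n_j:=\min\{n:F(n)\ge j^2\}$, and monotonicity extends it to all $n$. The same argument applies to $|G_n|$. By the method of moments, the empirical law of $X_v$ over the vertices of $G_n$ converges to ${\rm Exp}(1)$. This is the third assertion.

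Now assume \eqref{eq:doub}. Note that $W_v>1/x$ means $X_v>\phi(v)/x$. Fix $\delta>0$ and a multiple $R\ge1$ of $\delta$. For $0\le j<R/\delta$ let $I_j:=\{v:j\delta x<\phi(v)\le(j+1)\delta x\}$. By the third assertion and \eqref{eq:Nreg}, the contributions of $I_j$ to $\mathcal N(x)$ and to $N(x)$ both lie between
\[
e^{-(j+1)\delta}\sum_{v\in I_j}f(v)-o(N(x))\quad\text{and}\quad e^{-j\delta}\sum_{v\in I_j}f(v)+o(N(x)).
\]
So the total contributions of these blocks differ by at most $(e^\delta-1+o(1))N(x)$. By the second assertion with $m=\kappa+1$, the remaining $v$ contribute to $\mathcal N(x)$ at most
\[
\sum_{i\ge0}(2^iR)^{-m}\sum_{\phi(v)\le2^{i+1}Rx}X_v^m\le K\sum_{i\ge0}(2^iR)^{-m}H(2^{i+1}Rx)\le\frac{K}{R}N(x),
\]
with $K$ independent of $R$. The same bound holds for their contribution to $N(x)$, since $e^{-y}\le m!\,y^{-m}$. Let $\delta\to0$ and $R\to\infty$.
\end{proof}

\begin{lemma}[Uniform control of the degrees]\label{lem:deg}
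For every $\e>0$, almost surely, for all $v\le s$,
\begin{equation}\label{eq:deg}
|D_s(v)-W_v\phi(s)|\le\e W_v\phi(s)+K\log(es).
\end{equation}
Moreover,
\begin{equation}\label{eq:sup}
W_v\le\sup_sM_s(v)\le K\log(ev)/\phi(v).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\F_s$ and let $D=D_s(v)$. The martingale $(\phi(s)M_r(v))_{r\ge s}$ starts at $D$ and has increments bounded by $2$. Stop it when it first deviates from $D$ by more than $y$. By \eqref{eq:var}, its conditional variances then add up to at most $2(D+y)$. Freedman's inequality (see the Appendix) gives
\[
\P\big(|W_v\phi(s)-D|>y\mid\F_s\big)\le2\exp\Big(-\frac{y^2}{6(D+y)}\Big).
\]
For $\e<1$ and $y=\e D+36\e^{-1}\log(es)$ this is at most $2s^{-3}$, which is summable over all pairs $v\le s$. Hence $|W_v\phi(s)-D_s(v)|\le\e D_s(v)+K\log(es)$. Rearranging and changing $\e$ gives \eqref{eq:deg}.

Taking $s=v$ yields $X_v\le K\log(ev)$. Finally, \eqref{eq:phi} implies $\log(es)/\phi(s)\le2\log(ev)/\phi(v)$ for $s\ge v$, and \eqref{eq:sup} follows.
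\end{proof}

\subsection{The clocks}
The \emph{rank} of a vertex $v$ is $|G_v|$, its position in the order of arrival. It is at most $v$. Each step of the process is one of the following moves: join the vertices of ranks $i\le j$, or attach a new vertex to the vertex of rank $i$.

Give each move its own Poisson process of rate one on $(0,\infty)$, independently, and a pointer starting at $0$. While the graph is $G_s$, each pointer advances at a speed equal to the conditional probability of its move given $G_s$. The first pointer to reach a new Poisson point triggers its move, and this produces $G_{s+1}$.

By lack of memory, at each stage the distances from the pointers to their next points are independent ${\rm Exp}(1)$ variables, independent of the past. The speeds add up to one. Therefore $(G_s)$ has the correct law, and the durations $\eta_s$ of the stages are independent ${\rm Exp}(1)$ variables. We use this construction from now on.

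For $i\ne j$, let $E_{ij}=E_{ji}$ be the first Poisson point of the move that joins ranks $i$ and $j$. These \emph{clocks} are independent ${\rm Exp}(1)$ variables. For sequences $g,h$ put
\[
\langle g,h\rangle_t:=\sum_{s<t}\eta_s\frac{1-f(s+1)}{2s^2}\,g_sh_s,\qquad\|g\|_t:=\langle g,g\rangle_t^{1/2},
\]
and let $\lambda_t(u,v):=\langle D(u),D(v)\rangle_t$. For distinct vertices $u,v$ of ranks $i,j$, this is the position of their pointer when $G_t$ is formed. Hence
\begin{equation}\label{eq:rep}
\text{an edge-step has joined $u$ and $v$ by time $t$}\iff E_{ij}\le\lambda_t(u,v).
\end{equation}
Call the simple graph formed by these edges $G'_t$. The edges created by vertex-steps form a tree.

\begin{lemma}[The thresholds]\label{lem:norm}
Almost surely $\|\phi\|_t^2\le KA(t)$, and $\|\phi\|_t^2\sim A(t)$ if $A\to\infty$. For every $\e>0$, almost surely, for all $v$ and $t$,
\begin{equation}\label{eq:norm}
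\|D(v)-W_v\phi\|_t\le\e W_v\|\phi\|_t+Kv^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\phi\|_t^2=\sum_{s<t}\eta_sa_s$. If $A$ is bounded, the full series has finite mean. Otherwise $\sum_{s<t}a_s\sim A(t)\to\infty$, and Kolmogorov's strong law applies because $a_s^2\le a_s$.

Next, treat the times $s<v$ and $s\ge v$ separately and use \eqref{eq:deg}. The left side of \eqref{eq:norm} is at most
\[
W_v\|\phi\|_v+\e W_v\|\phi\|_t+K\Big(\sum_{s\ge v}\eta_s\frac{\log^2(es)}{s^2}\Big)^{1/2}.
\]
The first term is at most $K\log(ev)/\sqrt v$ by \eqref{eq:sup}. The last is at most $Kv^{-1/3}$, since $\eta_s\le K\log(es)$.
\end{proof}

As $\e$ is arbitrary, Cauchy--Schwarz gives the following consequence when $A\to\infty$. Almost surely, for any sets of vertices $S_t$,
\begin{equation}\label{eq:rank1}
\min_{v\in S_t}v^{1/3}W_v\sqrt{A(t)}\to\infty\ \Longrightarrow\ \lambda_t(u,v)\sim W_uW_vA(t)\text{ uniformly in }u,v\in S_t.
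\end{equation}

The next lemma concerns the clocks alone.

\begin{lemma}[Uniform properties of the clocks]\label{lem:clocks}
Fix $c>0$ and $\e\in(0,1)$. Almost surely the following hold, the last three for all large integers $k$.
\begin{enumerate}[(a)]
\item The graph on $\N$ with edges $\{E_{ij}\le(ij)^{-c}\}$ has finite clique number.
\item The graph on $\{1,\dots,k^2\}$ with edges $\{E_{ij}\le(1-\e)\log k\}$ has clique number less than $k^{1-\e/2}$.
\item At most $k^{1-\e/2}$ pairs $i<j\le k^{1+\e/4}$ satisfy $E_{ij}>(1+\e)\log k$.
\item For all $S,T\subset\{1,\dots,k\}$ and $\lambda\ge0$,
\[
\Big|\#\{(i,j)\in S\times T:i\ne j,\ E_{ij}\le\lambda\}-|S||T|(1-e^{-\lambda})\Big|\le4k^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The expected number of $m$-cliques is at most $(\sum_ii^{-c(m-1)})^m$, which is finite for large $m$.

For the other parts we show that the failure probabilities are summable in $k$.

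(b) Let $m=\lceil k^{1-\e/2}\rceil$. The expected number of $m$-cliques is at most $k^{2m}\exp(-\binom m2k^{\e-1})$, which is summable.

(c) The count is binomial with mean at most $k^{1-\e/2}/2$. By Chernoff's bound the failure probability is at most $\exp(-k^{1-\e/2}/6)$.

(d) The count is a sum of at most $k^2/2$ independent terms in $[0,2]$. By Hoeffding's inequality it deviates from its mean by more than $3k^{3/2}$ with probability at most $2e^{-9k}$. Take a union bound over $S$, $T$ and the values $1-e^{-\lambda}\in\{0,1/k,\dots,1\}$. Monotone interpolation in $\lambda$ and the diagonal add at most $2k$ to the error.
\end{proof}

\section{Proof of Theorem \ref{thm:clique}: the clique number}

A tree is bipartite. So every clique of $G_t$ contains a clique of $G'_t$ of at least half its size. We use this only for cliques that will turn out to be negligible.

\begin{proof}[Proof of Theorem \ref{thm:clique}(a)]
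If $\sum f(s)<\infty$, there are finitely many vertices. If $A$ is bounded, then \eqref{eq:phi}, \eqref{eq:sup} and Lemma \ref{lem:norm} give $\sup_t\|D(v)\|_t\le Kv^{-1/3}$. Outside a finite set of vertices we thus have $\lambda_t(u,v)\le(ij)^{-1/4}$ for all $t$, where $i,j$ are the ranks. Lemma \ref{lem:clocks}(a) and \eqref{eq:rep} show that $\omega_t$ is bounded.

If \eqref{eq:div} holds, infinitely many vertices have positive weight, by Lemma \ref{lem:lln}. Any two of them are eventually adjacent, by \eqref{eq:rep} and \eqref{eq:rank1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}(b)]
Fix $\e\in(0,1)$. We work on the almost sure events of Section \ref{s:tools} and take $t$ large. Write $x=x_t$ and $k=\lceil k_t\rceil$. Both tend to infinity, and $A(t)=x^2\log k_t$.

\smallskip\noindent\underline{Late vertices.} We claim that for some $c=c(\e)>0$, every vertex $v$ of rank $i\ge k^{1+\e/4}$ satisfies
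\begin{equation}\label{eq:late}
W_v\sqrt{A(t)}\le i^{-c}\quad\text{and}\quad\|D(v)\|_t\le i^{-c}.
\end{equation}
Indeed $i\sim F(v)=H(\phi(v))$, so $i\le3N(\phi(v))$ by \eqref{eq:Nreg}. As $i>3N(x)$, this forces $\phi(v)>x$, and then $i\le3(\phi(v)/x)^\kappa k$. Since $k\le i^{1/(1+\e/4)}$, we get $x/\phi(v)\le i^{-3c}$ for some $c\in(0,1/4)$. Lemma \ref{lem:lln} gives $X_v\le K_m\,i^{1/m}$ for every $m$. Therefore
\[
W_v\sqrt{A(t)}\le X_v\,\frac{x}{\phi(v)}\sqrt{\log i}\le i^{-2c}.
\]
The second bound in \eqref{eq:late} now follows from Lemma \ref{lem:norm} and $v\ge i$.

\smallskip\noindent\underline{Lower bound.} Let $S:=\{v:W_v>(1+\e)/x\}$. By Lemma \ref{lem:lln} and \eqref{eq:Nreg},
\[
|S|\ge(1-o(1))(1+\e)^{-\kappa}k .
\]
By \eqref{eq:late}, all ranks in $S$ are below $k^{1+\e/4}$. By \eqref{eq:rank1}, $\lambda_t(u,v)\ge(1+\e)\log k$ for all $u,v\in S$. In particular these vertices belong to $G_t$. Lemma \ref{lem:clocks}(c) shows that at most $k^{1-\e/2}$ pairs in $S$ are non-adjacent. Deleting one vertex from each such pair leaves a clique. Hence $\liminf\omega_t/k_t\ge(1+\e)^{-\kappa}$.

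\smallskip\noindent\underline{Upper bound.} Split a clique of $G_t$ into three parts.

The first consists of its vertices with $W_v>(1-\e)/x$. By Lemma \ref{lem:lln} and \eqref{eq:Nreg}, there are at most $(1+o(1))(1-\e)^{-\kappa}k$ of them.

The second consists of its other vertices of rank at most $k^2$. Lemma \ref{lem:norm}, applied with a smaller $\e$, gives $\|D(v)\|_t^2\le(1-\e)\log k$ for these vertices. So their thresholds are at most $(1-\e)\log k$. By Lemma \ref{lem:clocks}(b), this part has at most $2k^{1-\e/2}$ vertices.

The remaining vertices have ranks above $k^2$, so their thresholds are at most $(ij)^{-c}$ by \eqref{eq:late}. By Lemma \ref{lem:clocks}(a), there are at most $K$ of them.

Hence $\limsup\omega_t/k_t\le(1-\e)^{-\kappa}$. Let $\e\to0$ along a sequence.
\end{proof}

\subsection{Regular variation and the doubling condition}

\begin{proof}[Proof of Corollary \ref{cor:rv}]
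By \eqref{eq:Nreg}, $k_t\le N(\sqrt{A(t)})\le k_t(\log k_t)^{\kappa/2}$ for large $t$. Thus $\log k_t\sim\log H(\sqrt{A(t)})$. By the Appendix, $H$ is regularly varying with index $\alpha$ and $N\sim\Gamma(1+\alpha)H$. This proves \eqref{eq:rvclique}.

If $\gamma,p<1$, then $\log H(\sqrt{A(t)})\sim\frac12\alpha(1-p)\log t$, so
\[
\omega_t\sim\Gamma(1+\alpha)\,H\big(\phi(t)/\sqrt{\alpha(1-p)\,t\log t}\big).
\]
If $f\equiv p$, then $\phi(t)\sim ct^{1-p/2}$ and $H(x)\sim p(x/c)^\alpha$ for some $c>0$. If $\sum f(s)/s<\infty$, and in particular if $\gamma>0$, then
\begin{equation}\label{eq:xi}
\frac{\phi(t)}t=\prod_{s=2}^t\Big(1-\frac{f(s)}{2s}\Big)\to\xi>0,\qquad H(x)\sim F(x/\xi).
\end{equation}
Substitution gives the four cases. In the last one we also use that $F$ is slowly varying.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $f=1$ at time $1$ and on disjoint blocks $(T_j,T_j+n_j]$, and let $f=0$ elsewhere. Put $m_j:=1+\sum_{l<j}n_l$ and $T_0:=1$. Choose $n_j$ with $\sqrt{\log n_j}\ge jm_j$. Then choose $T_j\ge n_j^2$ so large that $n_je^{-\sqrt{T_j}/T_{j-1}}\le2^{-j}$.

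We need one more requirement. For fixed $n_j$ and $T_j\to\infty$, the variables $X_v$ of block $j$ converge jointly in law to independent ${\rm Exp}(1)$ variables, by Lemma \ref{lem:mom}. The convergence is uniform in the values of $f$ off the block. So we may take $T_j$ large enough that, with probability tending to one as $j\to\infty$, the set $S_j$ of vertices of block $j$ with $X_v>\frac12\log n_j$ has at least $\sqrt{n_j}/2$ elements.

Since $\sum n_j/T_j<\infty$, condition \eqref{eq:div} holds. Let $y_j:=\phi(T_j)/\log n_j$, and let $t_j$ be the first time with $A(t_j)\ge y_j^2$. Then $A(t_j)\sim y_j^2$. As $k_t\to\infty$, we have $x_{t_j}\le y_j$ for large $j$. Block $j$ contributes at most $1$ to $N(y_j)$, and so do all later blocks together. Hence $k_{t_j}\le m_j+2$.

On $S_j$ we have $W_v\sqrt{A(t_j)}\ge\frac12-o(1)$. By \eqref{eq:rank1}, all thresholds in $S_j$ at time $t_j$ exceed $1/5$ for large $j$. Let $\ell=\lceil20\log n_j\rceil$. By a union bound, with probability tending to one the graph $\{E_{ii'}\le1/5\}$ on the first $2n_j$ ranks has no independent set of size $\ell$. Ramsey's theorem then gives a clique of size $a$ among any $\ell^a$ of these ranks. For $a=jm_j$ we have $\ell^a=n_j^{o(1)}\le|S_j|$. So $\omega_{t_j}\ge jm_j$ with probability tending to one.
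\end{proof}

\section{Proof of Theorem \ref{thm:clust}: the clustering coefficient}

From now on we assume \eqref{eq:RV}, which implies \eqref{eq:div} and \eqref{eq:doub}. The following two results are proved in Section \ref{s:counts}.

\begin{theorem}[Number of triangles]\label{thm:tri}
Almost surely,
\[
\Delta_t\sim\tfrac23\,\Gamma(1-\alpha/2)^3\,N(\sqrt{A(t)})^3 .
\]
\end{theorem}

\begin{theorem}[Number of cherries]\label{thm:cher}
Almost surely, $0<\Sigma<\infty$ and $\Lambda_t\sim\frac12\Sigma B(t)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:clust} and Corollary \ref{cor:inv}]
Divide the two equivalents and use $N\sim\Gamma(1+\alpha)H$. In regime (I), \eqref{eq:xi} gives $H(\sqrt{A(t)})\sim F(\sqrt{t/2})$.

If $f(t)\sim ct^{-\gamma}$, then $F(t)\sim ct^\alpha/\alpha$ with $\alpha=1-\gamma$. So $t^{\alpha/2}\cg_t$ has a positive finite limit. By Corollary \ref{cor:rv}, so does $(t/\log t)^{-\alpha/2}\omega_t$.
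\end{proof}

\section{Proof of Theorems \ref{thm:tri} and \ref{thm:cher}: triangles and cherries}\label{s:counts}

A \emph{grid} is a sequence of times $(\lceil(1+1/m)^j\rceil)_{j\ge1}$ with $m\in\N$. Nonnegative variables with mean $O(t^{-c})$ tend to zero almost surely along every grid.

It suffices to prove both theorems along grids. Indeed, $\Delta_t$ and $\Lambda_t$ are nondecreasing, and each normalization $b(t)$ is nondecreasing and satisfies
\[
\lim_{\e\to0}\limsup_{t\to\infty}b(\lfloor(1+\e)t\rfloor)/b(t)=1 .
\]
This is clear from regular variation, except for $B_0$. As $A(t)\le\phi(t)$,
\begin{equation}\label{eq:B0}
F(t)A(t)/\phi(t)\le B_0(t)\le F(t),\qquad H(A(t))\le B_0(t).
\end{equation}
For $t'\ge t$ it follows that
\[
B_0(t')\le\frac{A(t')}{A(t)}\Big(B_0(t)+(F(t')-F(t))\frac{A(t)}{\phi(t)}\Big)\le\frac{A(t')F(t')}{A(t)F(t)}\,B_0(t),
\]
which gives the property for $B_0$.

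The next bound lets us discard atypical triangles and cherries.

\begin{lemma}[Small subgraphs]\label{lem:sub}
Let $v_1,v_2,v_3\le t$ be distinct, and let $J$ be a simple graph on $\{v_1,v_2,v_3\}$. The probability that all vertices and edges of $J$ are present in $G_t$ is at most
\[
Cf(v_1)f(v_2)f(v_3)\prod_{uv\in J}\min\Big\{1,\frac{A(t)}{\phi(u)\phi(v)}\Big\}.
\]
\end{lemma}

\begin{proof}
Delete from $J$ the edges for which the minimum is $1$. For each remaining edge $uv$, $u<v$, prescribe a step in $[v,t]$ at which it is created. Let $I_s$ indicate that all required births and prescribed edges up to step $s$ have occurred. Let $m_s(v)$ be the number of edges at $v$ prescribed for steps after $s$. Put
\[
V_s:=I_s\prod_{v_i\le s}\frac{D_s(v_i)^{(m_s(v_i))}}{\phi(s)^{m_s(v_i)}} .
\]
Then $V_1\le C$ and $V_t=I_t$. Using \eqref{eq:onestep} and $D\cdot(D+1)^{(m-1)}=D^{(m)}$, we find $\E[V_{s+1}\mid\F_s]\le c_sV_s$, where
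\[
c_s=\begin{cases}
1+Cs^{-2}&\text{if nothing is required at step }s+1,\\
a_s&\text{if an edge-step is prescribed},\\
Cf(v)\phi(v)^{-\deg_Jv}&\text{if $v=s+1$ must be born, with no prescribed edge},\\
Cf(v)\phi(v)^{-\deg_Jv}A(v)&\text{if $v=s+1$ must be born with a prescribed edge}.
\end{cases}
\]
In the second case the prescribed event has conditional probability $a_sM_s(u)M_s(v)$. In the last case it has conditional probability $f(v)M_s(u)\phi(s)/(2s)$. Any other combination of requirements at one step is impossible.

Multiply these factors and sum over the prescriptions. Each edge contributes at most $A(t)+\sum_{s<t}a_s\le3A(t)$.
\end{proof}

\subsection{Number of triangles}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Let $r:=\sqrt{A(t)}$, $n_*:=N(r)$ and $y_v:=rW_v$. Then $n_*=t^{\beta+o(1)}$ with $\beta:=\alpha(1-p)/2$. Put $\delta:=\beta/200$.

\smallskip\noindent\underline{Step 1: a tail estimate.} Consider the following measures on $(0,\infty)$:
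\[
\nu_t:=\frac1{n_*}\sum_{v:\,W_v>0}\delta_{y_v},\qquad\bar\nu_t:=\frac1{n_*}\sum_vf(v)\,\delta_{r/\phi(v)} .
\]
By Lemma \ref{lem:lln}, $\nu_t(y,\infty)=\mathcal N(r/y)/N(r)\to y^{-\alpha}$ almost surely.

Let $\sigma:=\min\{\alpha/2,1-\alpha/2\}$. The functions $\mathcal N$ and $H$ vanish near $0$ and are $O(N)$. By Potter's bounds, both measures therefore give $(y,\infty)$ mass at most $Ky^{-\alpha}\max\{y,1/y\}^{\sigma/4}$ for all $y>0$. For $\bar\nu_t$ the constant is deterministic.

Let $\Psi(x,y,z):=\min\{1,xy\}\min\{1,yz\}\min\{1,zx\}$. For integers $a,b,c$,
\[
\Psi(e^a,e^b,e^c)\,e^{-\alpha(a+b+c)}\le e^{-\sigma(|a+b|+|b+c|+|c+a|)}\le e^{-2\sigma\max\{|a|,|b|,|c|\}}.
\]
Summing over products of intervals $(e^a,e^{a+1}]$, we obtain for all $R\ge1$
\begin{equation}\label{eq:tail}
\int_{(0,\infty)^3\setminus[1/R,R]^3}\Psi\,d\nu^{\otimes3}\le KR^{-\sigma},\qquad\nu\in\{\nu_t,\bar\nu_t\},
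\end{equation}
with $K$ independent of $R$, and deterministic for $\bar\nu_t$.

\smallskip\noindent\underline{Step 2: reduction to a core.} Let $U$ be the set of vertices with $\phi(v)\le rt^\delta$. Since $\phi(t)=r\sqrt{2t}$, they belong to $G_t$. Their ranks are $1,\dots,n$, where $n=n_*t^{\alpha\delta+o(1)}\le n_*t^{2\delta}$ for large $t$.

By Lemma \ref{lem:sub} and \eqref{eq:tail} for $\bar\nu_t$, the expected number of triangles not contained in $U$ is $O(n_*^3t^{-\sigma\delta})$. Along grids their number is thus $o(n_*^3)$ almost surely.

Obtain $U'$ from $U$ by removing the vertices with $v\le t^{30\delta}$ or $y_v>t^{3\delta}$. By Lemma \ref{lem:lln}, this destroys at most
\[
\big(t^{30\delta}+n_*t^{-3\alpha\delta+o(1)}\big)n^2=o(n_*^3)
\]
triangles. At most $n^2$ triangles in $U$ use an edge created by a vertex-step. It therefore suffices to study the number $\Delta'_t$ of triangles of $G'_t$ inside $U'$.

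\smallskip\noindent\underline{Step 3: counting in the core.} Fix $\e\in(0,1)$. Lemma \ref{lem:norm} and Cauchy--Schwarz give, for large $t$,
\[
|\lambda_t(u,v)-y_uy_v|\le\e y_uy_v+Kt^{-7\delta}\qquad(u,v\in U').
\]
Split $U'$ into $L\le2t^{13\delta}$ classes, on each of which $y_v$ varies by at most $t^{-10\delta}$. Let $\lambda^+_{uv}$ and $\lambda^-_{uv}$ be the maximum and minimum of $\lambda_t$ over the product of the classes of $u$ and $v$. Then
\[
(1-\e)y_uy_v-Kt^{-7\delta}\le\lambda^-_{uv}\le\lambda^+_{uv}\le(1+\e)y_uy_v+Kt^{-7\delta}.
\]
By \eqref{eq:rep}, the graph $G'_t$ on $U'$ lies between the two graphs obtained by comparing the clocks with $\lambda^-$ and with $\lambda^+$.

For either graph, fix an ordered triple of classes. The number of ordered triangles in these classes is a sum of products of three edge indicators. Replace the indicators by the constants $1-e^{-\lambda^\pm}$, one at a time. When the opposite vertex is fixed, the other two factors only restrict the endpoints to two sets and multiply the sum by a constant in $[0,1]$. By Lemma \ref{lem:clocks}(d), each replacement therefore costs at most $4n^{5/2}$. The total cost is at most
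\[
12L^3n^{5/2}=O(t^{44\delta}n_*^{5/2})=o(n_*^3).
\]
The errors $Kt^{-7\delta}$ cost $O(t^{-7\delta}n^3)=o(n_*^3)$. By concavity, multiplying $y$ by $1\pm\e$ changes $1-e^{-y}$ by a factor in $[1-\e,1+\e]$.

Let $\nu'_t$ be the part of $\nu_t$ coming from $U'$, and put
\[
\mathcal I(\nu):=\int(1-e^{-xy})(1-e^{-yz})(1-e^{-zx})\,d\nu^{\otimes3}.
\]
We have shown that
\[
(1-\e)^3\,\mathcal I(\nu'_t)-o(1)\le6\Delta'_t/n_*^3\le(1+\e)^3\,\mathcal I(\nu'_t)+o(1).
\]

\smallskip\noindent\underline{Step 4: the limit.} By \eqref{eq:sup} and $v\le\phi(v)^2$, we have $y_v\le Kt^{-\delta}\log t$ outside $U$. Also $t^{30\delta}=o(n_*)$. So on each interval $[1/R,R]$ the measure $\nu'_t$ has the same weak limit as $\nu_t$, namely $\nu_\infty(dy)=\alpha y^{-1-\alpha}dy$. The integrand of $\mathcal I$ is at most $\Psi$, so \eqref{eq:tail} gives $\mathcal I(\nu'_t)\to\mathcal I(\nu_\infty)$.

The substitution $(x,y,z)\mapsto(xy,yz,zx)$ has Jacobian $2$ in logarithmic coordinates. Hence
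\[
\mathcal I(\nu_\infty)=\frac{\alpha^3}2\Big(\int_0^\infty(1-e^{-u})u^{-1-\alpha/2}\,du\Big)^3=4\,\Gamma(1-\alpha/2)^3 .
\]
Letting $\e\to0$ finishes the proof.
\end{proof}

\subsection{Number of cherries}
Let $d_t(v)$ be the number of neighbours of $v$ in $G_t$ other than $v$. Then $2\Lambda_t=\sum_vd_t(v)(d_t(v)-1)$. For $p=0$ we need the following estimate, whose proof is postponed to Section \ref{s:neigh}.

\begin{proposition}[Neighbours of an old vertex]\label{prop:neigh}
Assume \eqref{eq:RV} with $p=0$. Put $\zeta:=\alpha/10$, $t_0:=\lceil t^{1-\zeta}\rceil$ and
\[
Q_t(z):=\sum_{t_0<w\le t}f(w)q_w(z),\qquad q_w(z):=\frac{zA(t)}{\phi(w)+z(A(t)-A(w))}.
\]
There are $c,C>0$ such that $\E|d_t(v)-Q_t(M_{t_0}(v))|\le Ct^{\alpha-c}$ for all $t$ and all $v\le t_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cher}]
By Lemma \ref{lem:lln} some weight is positive, so $\Sigma>0$ in every regime.

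\smallskip\noindent\underline{Regimes (I) and (II).} Here $\alpha\le1$ and $\phi(t)=t^{1+o(1)}$. By \eqref{eq:B0}, $B_0(t)\le B(t)=t^{\alpha+o(1)}$. Fix $0<\delta<\min\{c/3,\alpha/2\}$, with $c$ as in Proposition \ref{prop:neigh}.

By Lemma \ref{lem:sub} and $\min\{1,y\}\le y^\alpha$, the expected number of cherries with centre $v>t^\delta$ is at most
\[
CA(t)^{2\alpha}\sum_{v>t^\delta}\frac{f(v)}{\phi(v)^{2\alpha}}\Big(\sum_{w\le t}\frac{f(w)}{\phi(w)^\alpha}\Big)^2\le t^{2\alpha-\alpha\delta+o(1)}.
\]
These cherries are negligible along grids. Also $\sum_{v\le t^\delta}d_t(v)\le t^\delta|G_t|=o(B(t)^2)$. Write $z_v:=M_{t_0}(v)$. By Proposition \ref{prop:neigh}, almost surely along grids,
\[
\sum_{v\le t^\delta}|d_t(v)-Q_t(z_v)|=o(B(t)).
\]
The $\ell^2$ norm is at most the $\ell^1$ norm, so it remains to show that
\begin{equation}\label{eq:goal}
\sum_{v\le t^\delta}\big(Q_t(z_v)/B(t)\big)^2\to\Sigma<\infty .
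\end{equation}

We use dominated convergence. Let $z=z_v$ and $y_w:=zA(t)/\phi(w)$. Since $z\phi(t_0)\le2t_0$, \eqref{eq:phi} gives $zA(w)\le\phi(w)$ for $w\ge t_0$. Therefore
\begin{equation}\label{eq:q}
y_w/(1+y_w)\le q_w(z)\le\min\{1,y_w\}\qquad(t_0<w\le t).
\end{equation}
Bound the minimum by $y_w^{3\alpha/4}$ if $\phi(w)\le A(t)$, and by $y_w$ otherwise. Then \eqref{eq:kar} and \eqref{eq:B0} give $Q_t(z)\le C(z^{3\alpha/4}+z)B(t)$. By \eqref{eq:sup}, the $v$-th term of \eqref{eq:goal} is at most $KZ_v(\log(ev)/\phi(v))^{3\alpha/2}$. This is almost surely summable, because
\[
f(v)\big(\log(ev)/\phi(v)\big)^{3\alpha/2}=v^{-1-\alpha/2+o(1)}.
\]
Now fix $v$, so that $z_v\to W_v$. We must check that $Q_t(z_v)/B(t)\to Y_v$.

In regime (I), \eqref{eq:xi} gives $A(t)\sim\xi^2t/2$ and $P_v=\xi W_v/2$. Hence, uniformly in $\e t\le w\le t$,
\[
q_w(z_v)-\frac{P_v}{P_v+(1-P_v)w/t}\to0 .
\]
The measures $F(t)^{-1}\sum_{w\le t}f(w)\delta_{w/t}$ converge weakly to $\alpha u^{\alpha-1}du$ on $[0,1]$. Since $0\le q_w\le1$, the limit is $Y_v$.

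In regime (II), $\alpha=1$ and $A(t)/\phi(t)=\phi(t)/(2t)\to0$. For large $t$ we have $\phi(t_0)\le A(t)$. Use $|q_w-y_w|\le y_w^2$ when $\phi(w)>A(t)$, and $q_w\le1$ otherwise. With \eqref{eq:kar} this gives
\[
Q_t(z)=zB_0(t)+O\big((1+z^2)H(A(t))\big).
\]
For each fixed $R>1$ and large $t$ we have $RA(t)\le\phi(t)$, so
\[
B_0(t)\ge\sum_{A(t)<\phi(w)\le RA(t)}f(w)\frac{A(t)}{\phi(w)}\sim H(A(t))\log R .
\]
Thus $H(A(t))=o(B_0(t))$, and the limit is $W_v$. This proves \eqref{eq:goal}.

\smallskip\noindent\underline{Regime (III).} Here $\phi(t)=t^{1-p/2+o(1)}$ with $0<p<1$. So $\Sigma<\infty$ by \eqref{eq:sup}. By \eqref{eq:deg} and Minkowski's inequality,
\[
\sqrt{2\Lambda_t}\le\Big(\sum_{v\le t}D_t(v)^2\Big)^{1/2}\le(1+\e)\phi(t)\sqrt\Sigma+K\sqrt t\log(et).
\]
Hence $\limsup2\Lambda_t/\phi(t)^2\le\Sigma$. For the lower bound it suffices to show that $D_t(v)-d_t(v)=o(\phi(t))$ for each fixed vertex $v$.

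Let $S_s$ consist of $v$ and its neighbours in $G_s$. Then $|S_s|\le K\phi(s)$. By \eqref{eq:sup}, the total degree of $S_s$ is at most
\[
K\phi(s)\log(es)\sum_{w\le|S_s|}\frac1{\phi(w)}\le s^{1-p^2/4+o(1)}=o(s).
\]
So the conditional probability that step $s+1$ is an edge-step joining $v$ to a member of $S_s$ is $o(\phi(s)/s)$. We have $\sum_{s<t}\phi(s)/s\le2\phi(t)$. By L\'evy's form of the Borel--Cantelli lemma, the number of such steps up to time $t$ is $o(\phi(t))$. Only these steps increase $D_s(v)-d_s(v)$, each by at most $2$.
\end{proof}

\section{Proof of Proposition \ref{prop:neigh}: neighbours of an old vertex}\label{s:neigh}

If $Z_v=0$, both quantities vanish, so we work on the event $\{Z_v=1\}\in\F_{t_0}$. Let $z:=M_{t_0}(v)$. By \eqref{eq:phi}, $z\phi(s)\le2s$ for $s\ge t_0$. For $t_0\le s\le t$ define the $\F_{t_0}$-measurable quantities
\[
\mu_s:=\frac{z(A(t)-A(s))}{\phi(s)},\qquad h_s:=\frac1{1+\mu_s}.
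\]
Let $\mathcal O_s$ be the set of vertices born in $(t_0,s]$ that are not adjacent to $v$ in $G_s$. Put
\[
V_s:=\sum_{w\in\mathcal O_s}h_s^{D_s(w)},\qquad T_s:=\sum_{t_0<w\le s}D_s(w).
\]
Then $V_{t_0}=0$, and $V_t=|\mathcal O_t|$ because $h_t=1$. The sequence $h_s$ is chosen so that each term of $V_s$ is nearly a martingale.

Lemma \ref{lem:mom} and $\phi(t)/\phi(t_0)\le t^\zeta$ give the first two bounds below. The third follows from \eqref{eq:var}.
\begin{equation}\label{eq:L2}
\begin{gathered}
\E T_s^2\le CF(t)^2t^{2\zeta},\qquad\E\sum_{t_0<w\le s}D_s(w)^2\le CF(t)t^{2\zeta},\\
\E(M_s(v)-z)^2\le4/\phi(t_0)\le Ct^{-4/5}.
\end{gathered}
\end{equation}

\smallskip\noindent\underline{Drift.} We have $\mu_s=(1+\theta_s)\mu_{s+1}+\rho_s$, where, by \eqref{eq:A},
\[
\rho_s:=\frac{z(A(s+1)-A(s))}{\phi(s)}=(1-f(s+1))\frac{z\phi(s)}{2s^2}+O(s^{-2}).
\]
Write $h=h_{s+1}$. Then $h/h_s=1+b_s$, where $b_s:=\theta_s(1-h)+\rho_sh$ lies in $[0,C/s]$. So for every integer $D\ge1$,
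\[
h_s^D=h^D\big(1-b_sD+O(D^2/s^2)\big).
\]
On the other hand, let $w\in\mathcal O_s$ have degree $D$, and put $\pi:=D/(2s)$. The conditional mean of its contribution to $V_{s+1}$ is
\begin{multline*}
h^D\Big[f(s+1)\big(1-\pi(1-h)\big)+(1-f(s+1))\Big(\big(1-\pi(1-h)\big)^2-2\pi h\frac{D_s(v)}{2s}\Big)\Big]\\
=h^D\Big[1-\theta_s(1-h)D-(1-f(s+1))\frac{M_s(v)\phi(s)}{2s^2}\,hD+O(D^2/s^2)\Big].
\end{multline*}
The drift of this term is therefore $O(D^2/s^2+D|M_s(v)-z|/s)$.

A vertex born at step $s+1$ contributes, in conditional mean,
\[
f(s+1)\Big(1-\frac{D_s(v)}{2s}\Big)h_{s+1}=f(s+1)\Big(1-q_{s+1}(z)+O\big(|M_s(v)-z|+1/s\big)\Big).
\]
Here we used the identity $(1-z\phi(w)/(2w))h_w=1-q_w(z)$.

Summing over $t_0\le s<t$, the total drift of $V$ equals $F(t)-F(t_0)-Q_t(z)$ plus an error. By \eqref{eq:L2} and Cauchy--Schwarz, the error has $L^1$ norm at most
\[
CF(t)\big(t^{3\zeta-1}+t^{\zeta-2/5}\log(et)\big).
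\]

\smallskip\noindent\underline{Fluctuations.} The variable $V_{s+1}$ differs from the $\F_s$-measurable sum $\sum_{w\in\mathcal O_s}h_{s+1}^{D_s(w)}$ by at most $T_{s+1}-T_s\le2$. Its conditional variance is thus at most $2\E[T_{s+1}-T_s\mid\F_s]$. So the martingale part of $V_t$ has second moment at most $2\E T_t\le CF(t)t^\zeta$.

\smallskip\noindent\underline{Conclusion.} The number $d_t(v)$ differs from $|G_t|-|G_{t_0}|-V_t$ by at most $|G_{t_0}|$. Also $|G_t|-|G_{t_0}|$ has mean $F(t)-F(t_0)$ and variance at most $F(t)$. Altogether,
\[
\E|d_t(v)-Q_t(z)|\le F(t_0)+C\sqrt{F(t)t^\zeta}+CF(t)\big(t^{3\zeta-1}+t^{\zeta-2/5}\log(et)\big).
\]
Since $F(t)=t^{\alpha+o(1)}$ and $\zeta=\alpha/10\le1/10$, the right side is $O(t^{\alpha-c})$ for some $c>0$. \qed

\appendix
\section{Regular variation and martingale tools}

A positive function $g$ is regularly varying with index $a$ if $g(\lambda x)/g(x)\to\lambda^a$ as $x\to\infty$, for all $\lambda>0$. Sequences are extended as step functions. We use the following facts from \cite[Chapter 1]{BGT}.
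\begin{itemize}
\item The convergence is locally uniform in $\lambda$, and $g(x)=x^{a+o(1)}$.
\item (Potter's bounds.) Suppose $g$ and $1/g$ are locally bounded on $[x_0,\infty)$, $x_0>0$. For each $\e>0$ and all $x,y\ge x_0$, we have $g(y)/g(x)\le C(y/x)^a\max\{y/x,x/y\}^\e$.
\item If $a\ge-1$, the partial sums of $g$ are regularly varying with index $a+1$.
\item If $a>0$, the generalized inverse of $g$ has index $1/a$. Indices multiply under composition when the inner function tends to infinity.
\end{itemize}

Let $f$ be as in Corollary \ref{cor:rv}. Since $s\theta_s\to1-p/2$, the function $\phi$ has index $1-p/2$ and $A$ has index $1-p$. The function $F$ has index $1-\gamma$, so $H$ has index $\alpha$. Dominated convergence in \eqref{eq:NH} gives $N\sim\Gamma(1+\alpha)H$. A dyadic decomposition and Potter's bounds give, for $0\le b<\alpha<b'$,
\begin{equation}\label{eq:kar}
\sum_{\phi(w)\le x}f(w)\Big(\frac x{\phi(w)}\Big)^b+\sum_{\phi(w)>x}f(w)\Big(\frac x{\phi(w)}\Big)^{b'}=O(H(x)).
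\end{equation}

We use Freedman's inequality \cite{Fr} in the following form. Suppose a martingale has increments bounded by $b$ and conditional variances adding up to at most $\sigma^2$. Then the probability that it ever deviates from its initial value by $y$ or more is at most $2\exp(-y^2/(2\sigma^2+2by/3))$.

L\'evy's form of the Borel--Cantelli lemma implies that, for events $\mathcal A_s\in\F_s$, almost surely $\sum_{s\le t}\mathbf 1_{\mathcal A_s}=O(1+\sum_{s\le t}\P(\mathcal A_s\mid\F_{s-1}))$.

\end{document}
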